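\documentclass[11pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\begin{center}
{\large\bf ON THE ASYMPTOTICS OF STAIRCASE PERMUTATIONS}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{footnotesize}
\noindent{\sc Abstract.} Albert, Pantone and Vatter determined the growth rates of staircase classes of permutations. We determine the next term of the logarithmic asymptotics, including its constant, for all skew closed cell classes satisfying a regularity condition. The staircase that contains the $1324$-avoiding permutations has $16^n\exp(-(c+o(1))n^{1/3}(\log n)^{2/3})$ elements of length $n$, where $c=(27\pi^2/4)^{1/3}$. A staircase contained in the $1324$-avoiding permutations obeys the same law with other constants. We also find the limit shape of the cell sizes, and we construct classes with each of the stretched exponents $1/3,1/2,3/5,2/3,\ldots$. The asymptotics of the $1324$-avoiding permutations themselves remain open. Our results lead to a conjecture different from that of Conway and Guttmann.
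\end{footnotesize}

\section{Introduction}

A permutation {\it contains} a pattern $\tau$ if one of its subsequences is order isomorphic to $\tau$, and {\it avoids} $\tau$ otherwise. We write $\cS(\tau)$ for the set of all $\tau$-avoiding permutations and $\cS_n(\tau)$ for those of length $n$, and similarly for several patterns. A {\it class} $\cC$ is a set of permutations closed under taking patterns, and $\cC_n$ is the set of its elements of length $n$. We draw a permutation as a set of dots, with positions increasing to the right and values increasing upwards. The {\it skew sum} of two permutations places the first above and to the left of the second. A class closed under this operation is {\it skew closed}.

The rank of an inversion is the number of entries that precede both of its entries and are smaller than both. This is the rank of the corresponding square in the permutation diagram. Reifegerste \cite{R} used it to explain the parallels between $\cS(132)$, where all ranks vanish, and the Schr\"oder permutations $\cS(1243,2143)$, where all ranks are at most $1$. Both classes have asymptotics of the form $c\gamma^n n^{-3/2}$.

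The simplest two-sided condition of this kind asks that each inversion have rank $0$ either before or after a half turn of the picture. It defines $\cS(1324)$, whose enumeration is the best-known open problem on pattern avoidance. From numerical data, which now reach $n=50$, Conway, Guttmann and Zinn-Justin \cite{CG,CGZ} conjectured that
\begin{equation}\label{eq:CG}
|\cS_n(1324)|\sim A\,L^n\,e^{-c\sqrt n}\,n^{g}\qquad\text{with }c>0 .
\end{equation}
See \cite{KM} for recent bounds on $L$.

Bevan, Brignall, Elvey Price and Pantone \cite{BBEP} showed that every $1324$-avoiding permutation lies on a descending staircase whose cells alternately avoid $213$ and $132$. The growth rates of staircase classes were found by Albert, Pantone and Vatter \cite{APV}. Here we determine the subexponential factors. Writing $\St(\cC,\cD)$ for the staircase with cell classes $\cC$ and $\cD$, we have
\[
\St(\cS(213),\cS(12))\;\subseteq\;\cS(1324)\;\subseteq\;\St(\cS(213),\cS(132)).
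\]
We prove that the class on the left has
\[
9^n\exp\Big(-\big((3\pi^2/2)^{1/3}+o(1)\big)\,n^{1/3}(\log n)^{2/3}\Big)
\]
elements of length $n$, and that the class on the right has
\[
16^n\exp\Big(-\big((27\pi^2/4)^{1/3}+o(1)\big)\,n^{1/3}(\log n)^{2/3}\Big).
\]
Both are cases of Theorem \ref{thm:main}, which converts the subexponential factors of the cell classes into that of the staircase. We know of no earlier permutation class for which this law has been proved. For a stretched exponential in another setting of pattern avoidance, see \cite{EST}.

We do not prove or disprove \eqref{eq:CG}. The three classes above have different growth rates, so the inclusions give no bound on the subexponential factor of the middle one.

The exponent arises from a balance between a cost for each cell and a cost for changes in the cell size. In probability this mechanism goes back to Donsker and Varadhan \cite{DV}, and it produces the order $n^{1/3}(\log n)^{2/3}$ for return probabilities on $\mathbb Z\wr\mathbb Z$, see Pittet and Saloff-Coste \cite{PS}. For permutations there is an additional difficulty. One permutation can be placed on the staircase in many ways, and this multiplicity has to be controlled in both the upper and the lower bound.

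Section 2 describes staircase permutations and counts those with given cell sizes. Section 3 contains the main theorem. In Section 4 we evaluate the constants and obtain the limit shape. The last section returns to the pattern $1324$.

\section{A description of staircase permutations}

Throughout, $\cC$ and $\cD$ are infinite skew closed classes, neither of which contains all permutations. Their counting sequences are supermultiplicative, and they are exponentially bounded by the theorem of Marcus and Tardos \cite{MT}. So the growth rates $\gamma=\lim|\cC_w|^{1/w}$ and $\delta=\lim|\cD_w|^{1/w}$ exist, and the numbers
\[
c_w=|\cC_w|\gamma^{-w},\qquad d_w=|\cD_w|\delta^{-w}\qquad(w\ge0)
\]
lie in $(0,1]$. We put
\[
\mu=(\sqrt\gamma+\sqrt\delta)^2,\qquad p=\sqrt{\gamma/\mu},\qquad q=\sqrt{\delta/\mu}=1-p,
\qquad B(a,b)=\binom{a+b}{a}p^aq^b .
\]

A {\it gridding} cuts the picture of a permutation into $r$ columns, numbered from the left, and $r+1$ rows, numbered from the top. Rows and columns may be empty. Every dot must lie in one of the following cells, where $1\le j\le r$:
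\begin{itemize}
\item the $j$th {\it red} cell, in row $j$ and column $j$, whose pattern must belong to $\cC$;
\item the $j$th {\it blue} cell, in row $j+1$ and column $j$, whose pattern must belong to $\cD$.
\end{itemize}
The {\it staircase} $\St(\cC,\cD)$ consists of all permutations that have a gridding. It is a skew closed class. Let $s_n$ be the number of its elements of length $n$.

\begin{center}
$\begin{array}{|c|c|c|}\hline
\cC& & \\ \hline \cD&\cC& \\ \hline &\cD&\cC\\ \hline & &\cD\\ \hline
\end{array}$\\[1.5ex]
{\footnotesize{\bf Figure 1}\quad The cells of a gridding with $r=3$.}
\end{center}

Let $a_j$ and $b_j$ be the numbers of dots in the $j$th red and blue cell, taken to be $0$ for $j\notin\{1,\ldots,r\}$. We call $\mathbf w=(a_1,b_1,\ldots,a_r,b_r)$ the {\it size vector}. Its {\it links} are the $r$ pairs $(a_j,b_j)$ belonging to the columns and the $r+1$ pairs $(a_j,b_{j-1})$ belonging to the rows. A gridding is {\it reduced} if $a_j\ge1$ for $2\le j\le r$.

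\begin{proposition}\label{prop:count}
{\rm a)} Every element of $\St(\cC,\cD)$ has a reduced gridding.\\
{\rm b)} If the entries of $\mathbf w$ sum to $n$, the number of permutations having a gridding with size vector $\mathbf w$ equals
\[
\mu^n\prod_{j=1}^r c_{a_j}d_{b_j}\prod_{\text{\rm links }(a,b)}B(a,b).
\]
\end{proposition}

\begin{proof}
a) Suppose that $a_j=0$ with $2\le j\le r$. Unite columns $j-1$ and $j$, and also rows $j$ and $j+1$. Two blue cells are replaced by their skew sum, and we obtain a gridding with fewer columns.

b) The size vector fixes the dividing lines. It remains to choose a pattern for every cell, and an interleaving of the red and blue dots for every row and every column. These choices are independent, and different choices give different permutations. Each dot is counted in two links, and $p^2/\gamma=q^2/\delta=1/\mu$.
\end{proof}

We need some estimates for $B$. With the convention $0\log0=0$, and with $J(0,0)=0$, put
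\[
J(a,b)=a\log\frac{a}{p(a+b)}+b\log\frac{b}{q(a+b)},\qquad
\Delta(a,b)=\sqrt{a/p}-\sqrt{b/q}.
\]

\begin{lemma}\label{lem:B}
{\rm a)} We have $\sum_bB(a,b)=1/p$ and $\sum_aB(a,b)=1/q$.\\
{\rm b)} The ratio of $B(a,b)$ to $(1+\min(a,b))^{-1/2}e^{-J(a,b)}$ lies between two positive constants.\\
{\rm c)} We have $pq\Delta^2\le J\le\Delta^2$. Moreover, $J=(2pq+o(1))\Delta^2$ as $qa/(pb)\to1$.\\
{\rm d)} For $0<\eta<1$ put $B_\eta=Be^{(1-\eta)J}$. The sums $\sum_aB_\eta(a,b)$ and $\sum_bB_\eta(a,b)$ are bounded by a constant $C_\eta\ge1$.
\end{lemma}

\begin{proof}
Part a) is the binomial series, and b) is Stirling's formula.

c) Let $a+b>0$ and $Q=(\sqrt{pa}+\sqrt{qb})^2/(a+b)$. Jensen's inequality gives
\[
J\ge-(a+b)\log Q\ge(a+b)(1-Q)=(\sqrt{qa}-\sqrt{pb})^2=pq\Delta^2 .
\]
From $\log x\le x-1$ we get
\[
J\le\frac{(qa-pb)^2}{pq(a+b)}=\Delta^2\,\frac{(\sqrt{qa}+\sqrt{pb})^2}{a+b}\le\Delta^2 .
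\]
As $qa/(pb)\to1$, Taylor expansion shows that $J$ is asymptotic to half of the middle expression, and the last fraction tends to $4pq$.

d) By b) and c),
\[
B_\eta(a,b)=O\Big((1+\min(a,b))^{-1/2}e^{-\eta(\sqrt{qa}-\sqrt{pb})^2}\Big).
\]
Fix $a$. The terms with $pb\le qa/4$ contribute $O((1+a)e^{-\eta qa/4})$, which is bounded. In the other terms the prefactor is $O((1+a)^{-1/2})$. For each integer $i\ge0$, there are $O(\sqrt a+i+1)$ values of $b$ with $i\le|\sqrt{qa}-\sqrt{pb}|<i+1$. So these terms have a bounded sum as well. The sum over $a$ is symmetric.
\end{proof}

The next statement places $\cS(1324)$ between two staircases.

\begin{proposition}\label{prop:sandwich}
$\St(\cS(213),\cS(12))\subseteq\cS(1324)\subseteq\St(\cS(213),\cS(132))$.
\end{proposition}

\begin{proof}
The second inclusion is \cite[Prop.\ 2.1]{BBEP}. For the first, consider an occurrence of $1324$ in a gridded permutation. Cells that share neither a row nor a column are in skew position. Hence the first and last dot of the occurrence, and therefore all four, lie in one row or one column. The blue dots of the occurrence then form an initial segment of it, by position or by value. A blue cell is decreasing, so there is at most one of them. Thus the red cell contains $213$, a contradiction.
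\end{proof}

\section{The subexponential factor}

Fix $0\le\theta<1$ and $\kappa\ge0$, not both zero, and put $\varphi(w)=w^\theta(\log(e+w))^\kappa$. From now on we assume that, for some $\alpha>0$ and $\beta\ge0$,
\begin{equation}\label{eq:H}
c_w=e^{-(\alpha+o(1))\varphi(w)},\qquad d_w=e^{-(\beta+o(1))\varphi(w)},\qquad\sum_{w\ge0}c_w<\infty .
\end{equation}
For example, two classes counted by the Catalan numbers satisfy \eqref{eq:H} with $\theta=0$, $\kappa=1$ and $\alpha=\beta=3/2$.

Let $\cG$ be the set of nonnegative, continuous, compactly supported functions on $\mathbb R$ consisting of finitely many linear pieces. Define
\[
E(g)=\int g'^2+\int_{\{g>0\}}g^{2\theta},\qquad
K_\theta=\inf\Big\{E(g):g\in\cG,\ \int g^2=1\Big\}.
\]
Integrating $(g^2)'$ from either side gives
\begin{equation}\label{eq:sup}
\|g\|_\infty^2\le\|g\|_2\,\|g'\|_2 .
\end{equation}
If $\int g^2=1$, it follows that $1\le\|g\|_\infty^{2-2\theta}E(g)\le E(g)^{(3-\theta)/2}$. Thus $1\le K_\theta<\infty$. Dividing $g$ by $\|g\|_2$ shows that
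\begin{equation}\label{eq:scale}
E(g)\ge K_\theta\min\Big(1,\int g^2\Big)\qquad\text{for all }g\in\cG .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}, and put $\lambda=\alpha p^\theta+\beta q^\theta$. Then
\[
\log\frac{\mu^n}{s_n}\;\sim\;K_\theta\,pq\left[\frac{\lambda}{pq}\Big(\frac{2\log n}{3-\theta}\Big)^{\kappa}\right]^{2/(3-\theta)}n^{(1+\theta)/(3-\theta)}.
\]
\end{theorem}

We first fix the scales. For large $n$, let $W$ be the largest solution of $pqW^3=\lambda n^2\varphi(W)$, and put
\begin{equation}\label{eq:scales}
T=n/W,\qquad M=pq\,W/T=\lambda T\varphi(W).
\end{equation}
A typical gridding will have of order $T$ cells whose size is of order $W$. Solving for $W$ shows that the theorem says
\[
s_n=\mu^ne^{-(K_\theta+o(1))M}.
\]
Note that $T$ exceeds a fixed positive power of $n$, that $T\log\varphi(W)=o(M)$, and that $M=o(W)$.

The {\it cost} of a size vector is
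\[
\Phi(\mathbf w)=-\sum_j\log(c_{a_j}d_{b_j})+\sum_{\text{links }(a,b)}J(a,b).
\]
All its terms are nonnegative.

For the lower bound, one size vector does not suffice. The square roots in Lemma \ref{lem:B}b) would change the constant when $\varphi$ is the logarithm. We therefore use many size vectors, and only such griddings as can be recovered from the permutation. A related device appears in \cite[Sect.\ 2.4]{KM}.

\begin{proposition}\label{prop:lower}
We have $s_n\ge\mu^ne^{-(K_\theta+o(1))M}$.
\end{proposition}

\begin{proof}
Fix $g\in\cG$ with $\int g^2=1$ and support in $[0,\ell]$, and let $r=\lceil\ell T\rceil$. In this proof we write size vectors as $(w_1,\ldots,w_{2r})$ and put $w_0=w_{2r+1}=0$. The links then correspond to consecutive entries. Let $p_i$ be $p$ for odd $i$ and $q$ for even $i$, and let $g_i=g(i/(2T))$.

Choose $W'$ such that the numbers $2+p_iW'g_i^2$, for $1\le i\le2r$, sum to $n$. By Riemann sums, $W'\sim W$. Round these numbers up or down to integers $\bar w_i$ with sum $n$. Let $\Omega$ be the set of integer vectors with sum $n$ and $|w_i-\bar w_i|\le\sqrt{\bar w_i}$ for all $i$. A convolution of symmetric unimodal sequences is largest at its centre. Hence
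\begin{equation}\label{eq:Omega}
|\Omega|\ge\frac1{2n+1}\prod_{i=1}^{2r}\big(2\lfloor\sqrt{\bar w_i}\rfloor+1\big).
\end{equation}
Uniformly on $\Omega$ we have $w_i\ge1$ for $1\le i\le 2r$, and
\begin{equation}\label{eq:near}
\sqrt{w_i/p_i}=\sqrt{W'}\,g_i+O(1)\qquad(0\le i\le2r+1).
\end{equation}

We claim that $\Phi(\mathbf w)\le(E(g)+o(1))M$ uniformly on $\Omega$. Fix a small $\eta>0$. Cells with $g_i=0$ cost $O(T)$ altogether. There are $O(\eta T+1)$ cells with $0<g_i\le\eta$, and each costs $O(\varphi(W))$. For the other cells $\varphi(w_i)\sim p_i^\theta g_i^{2\theta}\varphi(W)$. So the cells contribute at most
\[
\Big(\int_{\{g>0\}}g^{2\theta}+O(\eta)+o(1)\Big)M .
\]
By \eqref{eq:near}, the link between $w_i$ and $w_{i+1}$ satisfies
\begin{equation}\label{eq:step}
|\Delta|=\sqrt{W'}\,|g_{i+1}-g_i|+O(1)=O\big(\sqrt{\varphi(W)}\big).
\end{equation}
The Cauchy--Schwarz inequality gives $\sum(g_{i+1}-g_i)^2\le\frac1{2T}\int g'^2$, and therefore
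\[
\sum\Delta^2\le\frac{W}{2T}\int g'^2+o(M).
\]
By Lemma \ref{lem:B}c), links with $g_i>\eta$ have $J=(2pq+o(1))\Delta^2$. They contribute at most $(\int g'^2+o(1))M$. For the others we use $J\le\Delta^2$. Those with $g_i=g_{i+1}=0$ contribute $O(T)$, and the remaining $O(\eta T+1)$ contribute $O(\varphi(W))$ each. Letting $\eta\to0$ proves the claim.

Call a gridding {\it tight} if the rightmost dot of every column is red and the lowest dot of every row except the first is blue. In a tight gridding, column $j$ ends at the rightmost dot of the first $j$ rows, and row $j+1$ ends at the lowest dot of the first $j$ columns. So the gridding is determined by the permutation and $w_1$. Each permutation has at most $n+1$ tight griddings.

Among the permutations counted in Proposition \ref{prop:count}b), the proportion whose gridding is tight equals $\prod_{i=1}^{2r}w_i/(w_i+w_{i+1})$. By \eqref{eq:step} we have $w_{i+1}/w_i=O(\varphi(W))$ on $\Omega$. This proportion is therefore at least $e^{-O(T\log\varphi(W))}=e^{-o(M)}$.

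By Lemma \ref{lem:B}b), the product of the factors $B$ is at least
\[
e^{-O(T)}\,e^{-\sum J}\prod_{i=1}^{2r}(1+\bar w_i)^{-1/2}.
\]
Summing over $\Omega$ and using \eqref{eq:Omega} cancels the last product, up to a factor $e^{-o(M)}$. We obtain $s_n\ge\mu^ne^{-(E(g)+o(1))M}$. Now take the infimum over $g$.
\end{proof}

The upper bound takes three steps. The first discards griddings of excessive cost.

\begin{lemma}\label{lem:tame}
There is a constant $\Lambda$ such that, for large $n$, at most $\mu^ne^{-(K_\theta+1)M}$ permutations of length $n$ have a reduced gridding with $\Phi(\mathbf w)>\Lambda M$.
\end{lemma}

\begin{proof}
Let $I=\sum\gamma^{-|\rho|}$, summed over the nonempty skew indecomposable $\rho\in\cC$. Unique decomposition into skew components gives $\sum_wc_w=\sum_{i\ge0}I^i$. Thus $I<1$.

A gridded permutation is determined by its red pattern, its blue pattern, the positions of its red dots and the values of its red dots. (This is the encoding of a merge used in \cite{CJS}.) The two patterns lie in $\cC$ and $\cD$. If the gridding is reduced and $r>R$, the red pattern $\rho$ has at least $R$ skew components. The number of such permutations is at most
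\[
\mu^n\sum_\rho\gamma^{-|\rho|}\,d_{n-|\rho|}\,B(|\rho|,n-|\rho|)^2\le\mu^n\frac{I^R}{1-I}.
\]
Choose $R=O(M)$ such that this is at most $\frac12\mu^ne^{-(K_\theta+1)M}$.

For $r\le R$ and $\Phi(\mathbf w)>\Lambda M$, multiply the count in Proposition \ref{prop:count}b) by $e^{(\Phi(\mathbf w)-\Lambda M)/2}\ge1$. The result is at most $\mu^ne^{-\Lambda M/2}\prod B_{1/2}$. We sum over the entries of $\mathbf w$, from the last to the first, by Lemma \ref{lem:B}d). The total is at most
\[
\mu^ne^{-\Lambda M/2}\,R\,C_{1/2}^{2R+1}.
\]
A sufficiently large $\Lambda$ gives the assertion.
\end{proof}

We call a size vector with sum $n$ {\it tame} if $\Phi(\mathbf w)\le\Lambda M$. The {\it profile} of $\mathbf w$ is the function $g_{\mathbf w}\in\cG$ that interpolates linearly between the values
\[
g_{\mathbf w}(j/T)=\sqrt{a_j/(pW)}\qquad(j\in\mathbb Z).
\]
Fix $0<\eta<1/4$. An index $j$ is {\it large} if $g_{\mathbf w}(j/T)>\eta$. There are at most $T/(p\eta^2)$ large indices. We retain the following part of the cost:
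\[
\Phi_\eta(\mathbf w)=\sum_{j,\ j+1\text{ large}}\Big(-\log(c_{a_j}d_{b_j})+J(a_j,b_j)+J(a_{j+1},b_j)\Big).
\]
The second step compares it with $E$.

\begin{lemma}\label{lem:profile}
Let $\mathbf w$ be tame, and put $h=\max(g_{\mathbf w}-2\eta,0)$. For fixed $\eta$, and uniformly in $\mathbf w$,
\[
1-\varepsilon(\eta)-o(1)\le\int h^2\le1+o(1)\qquad\text{and}\qquad\Phi_\eta(\mathbf w)\ge(1-o(1))E(h)M,
\]
where $\varepsilon(\eta)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Write $g=g_{\mathbf w}$ and $g_j=g(j/T)$. By Lemma \ref{lem:B}c),
\begin{equation}\label{eq:energy}
\sum_{\text{links}}\Delta^2\le\Lambda W/T=o(W).
\end{equation}
Since $\sqrt W(g_{j+1}-g_j)=\Delta(a_{j+1},b_j)-\Delta(a_j,b_j)$, it follows that
\[
\max_j|g_{j+1}-g_j|=o(1)\qquad\text{and}\qquad\int g'^2=T\sum_j(g_{j+1}-g_j)^2\le2\Lambda .
\]
By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $\sum_j|a_j/p-b_j/q|=o(n)$. Hence $\sum a_j\sim pn$, and
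\[
\int g^2=\frac1T\sum_jg_j^2-\frac1{6T}\sum_j(g_{j+1}-g_j)^2=1+o(1).
\]
By \eqref{eq:sup}, $g$ is uniformly bounded.

Next we show that small cells hold few dots. We have $c_w<1$ for all $w\ge1$, for otherwise supermultiplicativity would give $c_{iw}=1$ for all $i$. Together with \eqref{eq:H}, this yields $\varphi(w)=O(-\log c_w)$ for $w\ge1$. Thus
\[
\sum_{a_j\ge1}\varphi(a_j)=O(T\varphi(W)).
\]
Moreover, $w/\varphi(w)=O(w'/\varphi(w'))$ for $1\le w\le w'$. For fixed $u>0$ and large $n$ we conclude that
\[
\frac1T\sum_{g_j\le u}g_j^2=O\Big(\frac{u^2\varphi(W)}{\varphi(u^2W)}\Big)=O(u^{2-2\theta}),
\]
with a constant independent of $u$. Taking $u=2\sqrt\eta$ shows that the set $\{g<\sqrt\eta\}$ contributes $O(\eta^{1-\theta})$ to $\int g^2$. Outside this set, $h\ge(1-2\sqrt\eta)g$. This proves the first assertion.

Now let $I_j=[j/T,(j+1)/T]$ be an interval on which $h$ does not vanish identically. For large $n$, both $j$ and $j+1$ are large, and $h\le g_j$ on $I_j$. By \eqref{eq:energy}, the numbers $a_j/p$, $b_j/q$ and $a_{j+1}/p$ are all $(1+o(1))Wg_j^2$. Consequently,
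\[
-\log(c_{a_j}d_{b_j})=(\lambda+o(1))\varphi(W)g_j^{2\theta}\ge(1-o(1))M\int_{I_j\cap\{h>0\}}h^{2\theta}.
\]
Lemma \ref{lem:B}c) and the inequality $2(x^2+y^2)\ge(x-y)^2$ give
\[
J(a_j,b_j)+J(a_{j+1},b_j)\ge(1-o(1))\,pqW(g_{j+1}-g_j)^2\ge(1-o(1))M\int_{I_j}h'^2 .
\]
Summing over these $j$ proves the second assertion.
\end{proof}

A tame gridding can have of order $M$ small cells. Summing over their sizes would lose a factor $e^{O(M)}$, and with it the constant. In the third step we therefore forget the dividing lines between the small cells.

\begin{lemma}\label{lem:coarse}
For fixed $\eta$ and any $z\ge0$, at most $\mu^ne^{-(1-\eta)z+O(T)}$ permutations of length $n$ have a gridding with $\Phi_\eta(\mathbf w)\ge z$.
\end{lemma}

\begin{proof}
Let $j_1<\ldots<j_t$ be the large indices. Put $j_0=0$, $j_{t+1}=r+1$ and $x_i=a_{j_i}$, so that $x_0=x_{t+1}=0$. For $0\le i\le t$, form two groups of dots:
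\begin{itemize}
\item the dots in the red cells $j$ with $j_i<j<j_{i+1}$, say $k_i$ in number;
\item the dots in the blue cells $j$ with $j_i\le j<j_{i+1}$, say $l_i$ in number.
\end{itemize}
By skew closure, the patterns of these groups lie in $\cC$ and $\cD$, respectively. The columns $j$ with $j_i\le j<j_{i+1}$ contain $x_i+k_i$ red and $l_i$ blue dots. The rows $j$ with $j_i<j\le j_{i+1}$ contain $k_i+x_{i+1}$ red and $l_i$ blue dots.

Record the patterns of the large cells and of the groups, and the sequence of colours in each of these sets of columns and rows. These data determine the red pattern, the blue pattern, and the red positions and values. Hence they determine the permutation. For given numbers $x_i,k_i,l_i$, there are therefore at most
\begin{equation}\label{eq:coarse}
\mu^n\prod_{i=0}^tc_{x_i}c_{k_i}d_{l_i}\,B(x_i+k_i,l_i)\,B(k_i+x_{i+1},l_i)
\end{equation}
permutations.

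Call $i$ {\it short} if $1\le i<t$ and $j_{i+1}=j_i+1$. In this case $k_i=0$. The value of $\Phi_\eta$ is determined by the numbers $x_i,l_i$ and the set of short indices. Multiply \eqref{eq:coarse} by $e^{(1-\eta)(\Phi_\eta-z)}\ge1$. Apart from the common factor $\mu^ne^{-(1-\eta)z}$, a short index now contributes at most
\[
B_\eta(x_i,l_i)\,B_\eta(x_{i+1},l_i),
\]
and any other index at most
\[
c_{k_i}\,B(x_i+k_i,l_i)\,B(k_i+x_{i+1},l_i).
\]
For $i=t,t-1,\ldots,0$ in turn, sum over $x_{i+1}$, then over $l_i$ and $k_i$, and over whether $i$ is short. By Lemma \ref{lem:B}a) and d), each round contributes at most the constant $C_\eta^2+(pq)^{-1}\sum_kc_k$. Since $t\le T/(p\eta^2)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:count}a) and Lemma \ref{lem:tame}, all but at most $\mu^ne^{-(K_\theta+1)M}$ elements of length $n$ have a tame gridding. By Lemma \ref{lem:profile} and \eqref{eq:scale}, such a gridding satisfies
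\[
\Phi_\eta\ge(1-\varepsilon(\eta)-o(1))K_\theta M.
\]
Apply Lemma \ref{lem:coarse}, recall that $T=o(M)$, and let $\eta\to0$. This gives $s_n\le\mu^ne^{-(K_\theta-o(1))M}$. The reverse inequality is Proposition \ref{prop:lower}.
\end{proof}

\begin{remark}
The theorem does not extend to $\alpha=\beta=0$. Indeed, $\St(\cS(12),\cS(12))$ is the class $\cS(123)$, whose subexponential factor is a power of $n$.
\end{remark}

\section{Explicit constants and the limit shape}

For $\theta=0$ the variational problem is easily solved. Put $\ell_*=(2\pi^2)^{1/3}$. Let $g_*(x)=\sqrt{2/\ell_*}\,\sin(\pi x/\ell_*)$ for $0\le x\le\ell_*$, and $g_*(x)=0$ elsewhere.

\begin{lemma}\label{lem:sine}
Let $\theta=0$. Then $K_0=\frac32\ell_*$. If $h_k\in\cG$ satisfy $\int h_k^2\to1$ and $\limsup E(h_k)\le K_0$, then suitable translates of $h_k$ converge uniformly to $g_*$.
\end{lemma}

\begin{proof}
Let the components of $\{h>0\}$ have lengths $\ell_i$, and let $m_i$ be the integral of $h^2$ over the $i$th one. Wirtinger's inequality, followed by minimization over $\ell_i$, gives
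\[
E(h)\ge\sum_i\Big(\frac{\pi^2m_i}{\ell_i^2}+\ell_i\Big)\ge\frac32\ell_*\sum_im_i^{1/3}\ge\frac32\ell_*\,(\max_im_i)^{-2/3}\sum_im_i .
\]
So $K_0\ge\frac32\ell_*$. Polygonal approximations of $g_*$ give equality.

Along the sequence $h_k$, the same inequalities force the largest $m_i$ to tend to $1$ and the length of that component to tend to $\ell_*$. On the other components, $h_k\to0$ uniformly by \eqref{eq:sup}. On the main component, let $e_1,e_2,\ldots$ be the coefficients of the sine series of $h_k$. Wirtinger's inequality is asymptotically an equality there, so $\sum_{i\ge2}(i^2-1)e_i^2\to0$. Hence $\sum_{i\ge2}|e_i|\to0$, and $e_1\to\sqrt{2/\ell_*}$.
\end{proof}

Taking $\theta=0$ and $\kappa=1$ in Theorem \ref{thm:main} now gives the following.

\begin{corollary}\label{cor:power}
Suppose that $|\cC_w|=\gamma^ww^{-\alpha+o(1)}$ and $|\cD_w|=\delta^ww^{-\beta+o(1)}$, where $\alpha>1$ and $\beta\ge0$. Then
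\[
s_n=(\sqrt\gamma+\sqrt\delta)^{2n}\exp\Big(-(c+o(1))\,n^{1/3}(\log n)^{2/3}\Big),\qquad
c^3=\frac{3\pi^2(\alpha+\beta)^2\sqrt{\gamma\delta}}{(\sqrt\gamma+\sqrt\delta)^2}.
\]
\end{corollary}

\begin{examples}
a) For $\St(\cS(213),\cS(132))$ we have $\gamma=\delta=4$ and $\alpha=\beta=3/2$. The growth rate is $16$, and $c=(27\pi^2/4)^{1/3}\approx4.05$.

b) For $\St(\cS(213),\cS(12))$ we have $\gamma=4$, $\delta=1$, $\alpha=3/2$ and $\beta=0$. The growth rate is $9$, and $c=(3\pi^2/2)^{1/3}\approx2.46$. These are the two classes of Proposition \ref{prop:sandwich}.

c) Let both cell classes be the Schr\"oder permutations. The Schr\"oder numbers are of order $(3+2\sqrt2)^ww^{-3/2}$. The growth rate is $12+8\sqrt2$, and $c$ is the same as in a). So the parallel with the $132$-avoiding permutations extends to this constant.
\end{examples}

The conclusion of Theorem \ref{thm:main} has the same form as its hypothesis. We can therefore iterate it.

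\begin{corollary}
Let $\cC^{(0)}=\cS(213)$ and $\cC^{(j+1)}=\St(\cC^{(j)},\cS(12))$. For every $j\ge0$ there is a constant $k_j>0$ such that
\[
|\cC^{(j)}_n|=(j+2)^{2n}\exp\Big(-(k_j+o(1))\,n^{j/(j+2)}(\log n)^{2/(j+2)}\Big).
\]
\end{corollary}

\begin{proof}
For $j=0$ this holds with $k_0=3/2$. The class $\cC^{(j)}$ is skew closed, and by induction it satisfies \eqref{eq:H} with $\theta=j/(j+2)$ and $\kappa=2/(j+2)$. For $\cD=\cS(12)$ we have $\delta=1$ and $\beta=0$. Theorem \ref{thm:main} yields the growth rate $(j+3)^2$ and the exponents
\[
\frac{1+\theta}{3-\theta}=\frac{j+1}{j+3},\qquad\frac{2\kappa}{3-\theta}=\frac2{j+3}.\qedhere
\]
\end{proof}

The proof of the upper bound also tells us what a typical staircase permutation looks like.

\begin{theorem}\label{thm:shape}
Under the assumptions of Corollary \ref{cor:power}, put
\[
N=\Big(\frac{3\pi^2pq}{\alpha+\beta}\cdot\frac{n}{\log n}\Big)^{1/3}.
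\]
Let $f(x)=2\sin^2(\pi x)$ for $0\le x\le1$, and $f(x)=0$ elsewhere. Fix $\varepsilon>0$, and choose an element of $\St(\cC,\cD)$ of length $n$ uniformly at random. With probability tending to $1$, each of its reduced griddings has a real number $j_0$ such that, for all $j$,
\[
\Big|\frac{Na_j}{pn}-f\Big(\frac{j-j_0}{N}\Big)\Big|\le\varepsilon
\qquad\text{and}\qquad
\Big|\frac{Nb_j}{qn}-f\Big(\frac{j-j_0}{N}\Big)\Big|\le\varepsilon .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tame} and Theorem \ref{thm:main}, all reduced griddings are tame with probability tending to $1$.

Fix $\zeta>0$. By Lemma \ref{lem:sine} there is $\zeta'>0$ with the following property. If $h\in\cG$ satisfies $|\int h^2-1|\le\zeta'$ and has uniform distance at least $\zeta/2$ from every translate of $g_*$, then $E(h)\ge K_0+\zeta'$. Choose $\eta\le\zeta/4$ so small that $\varepsilon(\eta)<\zeta'$ and $(1-\eta)(K_0+\zeta')>K_0$.

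Suppose that the profile of a tame gridding has distance at least $\zeta$ from every translate of $g_*$. Then $\Phi_\eta\ge(K_0+\zeta'-o(1))M$ by Lemma \ref{lem:profile}. By Lemma \ref{lem:coarse}, only $o(s_n)$ permutations have such a gridding.

Since $\zeta$ is arbitrary and $N\sim\ell_*T$, this proves the assertion on $a_j$. The assertion on $b_j$ follows from \eqref{eq:energy}.
\end{proof}

Thus the permutation occupies a band that tapers at both ends, and the largest cells have size of order $n^{2/3}(\log n)^{1/3}$. Madras and Liu \cite{ML} observed a boat shape in simulations of the $4231$-avoiding permutations, which are the mirror images of the $1324$-avoiding ones.

\section{Perspectives}

This section is heuristic. In a gridded $1324$-avoiding permutation, the number of admissible interleavings of two neighbouring cells depends on their patterns. So Proposition \ref{prop:count}b) fails. Two estimates would be needed to carry our proof over. A slow change in the cell size should have a quadratic cost, as in Lemma \ref{lem:B}c), and a cell of size $w$ should have a cost of order $\log w$. We can prove neither.

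If the first estimate holds, Theorem \ref{thm:main} suggests that the exponent $1/2$ in \eqref{eq:CG} would require a cost of order $w^{1/3}$ per cell. In the two cases that have been solved exactly, the cost is logarithmic. One cell has the subexponential factor $w^{-3/2}$. Two neighbouring cells that together avoid $1324$ are counted by $2(3w+3)!/((w+2)!(2w+3)!)$, see \cite[Thm.\ 3.1]{BBEP}, which gives the factor $w^{-5/2}$. We therefore expect the following.

\begin{conjecture}
There is a constant $c>0$ such that
\[
|\cS_n(1324)|=L^n\exp\Big(-(c+o(1))\,n^{1/3}(\log n)^{2/3}\Big),
\]
where $L$ is the growth rate of $\cS(1324)$.
\end{conjecture}

The known terms may be unable to separate this from \eqref{eq:CG}. On a doubly logarithmic plot, $n^{1/3}(\log n)^{2/3}$ has slope $\frac13+\frac{2}{3\log n}$. This equals $\frac12$ at $n=e^4\approx55$, just beyond the end of the known series.

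\begin{thebibliography}{99}

\bibitem{APV}
M. Albert, J. Pantone, and V. Vatter,
On the growth of merges and staircases of permutation classes,
{\it Rocky Mountain J. Math.} {\bf 49} (2019), 355--367.

\bibitem{BBEP}
D. Bevan, R. Brignall, A. Elvey Price, and J. Pantone,
A structural characterisation of Av(1324) and new bounds on its growth rate,
{\it European J. Combin.} {\bf 88} (2020), 103115.

\bibitem{CJS}
A. Claesson, V. Jel\'{\i}nek, and E. Steingr\'{\i}msson,
Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns,
{\it J. Combin. Theory Ser. A} {\bf 119} (2012), 1680--1691.

\bibitem{CG}
A. R. Conway and A. J. Guttmann,
On 1324-avoiding permutations,
{\it Adv. Appl. Math.} {\bf 64} (2015), 50--69.

\bibitem{CGZ}
A. R. Conway, A. J. Guttmann, and P. Zinn-Justin,
1324-avoiding permutations revisited,
{\it Adv. Appl. Math.} {\bf 96} (2018), 312--333.

\bibitem{DV}
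M. D. Donsker and S. R. S. Varadhan,
On the number of distinct sites visited by a random walk,
{\it Comm. Pure Appl. Math.} {\bf 32} (1979), 721--747.

\bibitem{EST}
A. Elvey Price, J. Schabanel, and P. Th\'evenin,
Stretched exponential asymptotics for bases of triangular bootstrap percolation,
arXiv:2607.18901, 2026.

\bibitem{KM}
I. Kleiner and T. Mansour,
Growth and record statistics of 1324-avoiding permutations,
arXiv:2612.32004, 2026.

\bibitem{ML}
N. Madras and H. Liu,
Random pattern-avoiding permutations,
in {\it Algorithmic Probability and Combinatorics}, Contemp. Math. {\bf 520} (2010), 173--194.

\bibitem{MT}
A. Marcus and G. Tardos,
Excluded permutation matrices and the Stanley--Wilf conjecture,
{\it J. Combin. Theory Ser. A} {\bf 107} (2004), 153--160.

\bibitem{PS}
C. Pittet and L. Saloff-Coste,
On random walks on wreath products,
{\it Ann. Probab.} {\bf 30} (2002), 948--977.

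\bibitem{R}
A. Reifegerste,
On the diagram of Schr\"oder permutations,
arXiv preprint, 2002.

\end{thebibliography}

\end{document}
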